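\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{openproblem}{Open Problem}[section]

\title{A Short Proof of the Catalan Bound for Online Non-Crossing Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online bichromatic non-crossing matching (BNM), $n$ blue points in the plane are known in advance and $n$ red points arrive one at a time. Each red point is to be joined on arrival to an unmatched blue point, and no two segments may cross. Lavasani and Pankratov proved that exactly $\lceil \log C_n\rceil$ bits of advice are needed to match all points on a circle, or in convex position, where $C_n$ is the $n^\text{th}$ Catalan number. Their upper bound encodes matchings by binary trees, and their lower bound builds hard inputs from $231$-avoiding permutations.

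We derive both bounds from one identity. We give each partial matching a weight that equals the total weight of the matchings into which the next red point can extend it. Algorithms that divide themselves according to these weights solve every input, and an adversary defeats any smaller family by always following a choice that has too few algorithms. The proof uses nothing about Catalan numbers except their defining recurrence.
\end{abstract}

\section{Introduction}

You are shown $n$ blue points in the plane, after which $n$ red points appear one by one. As each red point appears, you may join it by a straight segment to a blue point that is still unmatched. A segment can never be erased, and it must not cross an earlier one. Your aim is to match all the points. This is Online Bichromatic Non-Crossing Matching, or BNM.

With the whole input in view, this can always be done for points in general position. Take a red--blue perfect matching of least total length. If two of its edges $rb$ and $r'b'$ crossed, then by the triangle inequality $rb'$ and $r'b$ would be shorter in total. The difficulty therefore comes only from not knowing the future. It is measured by the \emph{advice complexity}: the number of bits that an oracle who knows the input must give to an online algorithm for it to match all points. Boyar et al.~\cite{survey} survey this model.

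The offline problem goes back to Atallah~\cite{atallah}, and the online problem to Bose et al.~\cite{bose}. The earlier results closest to this paper are the following:
\begin{itemize}
\item Bose et al.~\cite{bose} solved BNM with $O(n\log n)$ bits of advice, and claimed a lower bound of $\log(n!)$ using inputs whose two colors occupy opposite halves of a circle;
\item Lavasani and Pankratov~\cite{lp} refuted that claim and proved that the advice complexity on a circle, and in convex position, is exactly $\lceil\log C_n\rceil$, where $C_n$ is the $n^\text{th}$ Catalan number;
\item Boyar et al.~\cite{weighted} showed that $\lceil\log C_n\rceil$ bits suffice in general position for the monochromatic problem, in which any two points may be matched. This implies neither of the two bounds for BNM.
\end{itemize}

Our contribution is a simpler proof of the theorem of Lavasani and Pankratov, with the same exact bound. Their proof, the only earlier one we know of, has a separate construction for each direction. For the upper bound, the oracle converts a matching into a binary tree, and the algorithm recovers the matching by labeling and searching the tree. For the lower bound, each $231$-avoiding permutation is converted into an input, and pattern avoidance is used to show that no deterministic algorithm solves two of these inputs. We replace both constructions by a weight $w(M)$, which turns out to be the number of deterministic algorithms that should hold the partial matching $M$. Table~\ref{tab:compare} compares the proofs.

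\begin{table}[h]
\centering
\begin{tabular}{|l||l|l|}
\hline
 & Previous proof~\cite{lp} & This work\\
\hline
Upper bound & encoding and decoding of binary trees & every $M$ has $w(M)$ algorithms\\
\hline
Lower bound & inputs from $231$-avoiding permutations & some $M$ has fewer than $w(M)$\\
\hline
Facts on $C_n$ & it counts the trees and the permutations & its definition\\
\hline
\end{tabular}
\caption{Ingredients of the two proofs.}
\label{tab:compare}
\end{table}

Several ideas are borrowed. The observation that an edge splits a convex instance in two underlies the algorithm of~\cite{lp}. The two half-circles, and the uniqueness of the solution on them, come from~\cite{bose,lp}. Following an unpopular decision is a familiar adversary strategy, for instance for string guessing~\cite{guessing}, and a weight that is conserved over the possible answers is in the spirit of Berlekamp's volume argument~\cite{berlekamp}. What we add is the weight for BNM and its use for both bounds.

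Section~\ref{sec:prelim} fixes the definitions, Section~\ref{sec:bnm} contains the whole proof, and Section~\ref{sec:conclusion} closes with an open problem.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Online Non-Crossing Matching}

An input consists of blue points $B=(b_1,\ldots,b_n)$, given at time $0$, and red points $r_1,\ldots,r_n$, where $r_i$ arrives at time $i$. We assume throughout that these $2n$ distinct points are in \emph{convex position}, that is, each is a vertex of their convex hull. The hull is not known to the algorithm in advance. An algorithm \emph{solves} the input if it builds a perfect non-crossing matching.

A \emph{state at time $i$} is a non-crossing matching of $r_1,\ldots,r_i$ to $i$ of the blue points. Given a state $M$, two unmatched points \emph{see} each other if the segment between them crosses no edge of $M$. If $r$ is the next red point, we write $A(M,r)$ for the set of unmatched blue points that $r$ sees. Each state at the next time is $M+rb:=M\cup\{rb\}$ for exactly one state $M$ and one $b\in A(M,r)$.

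\subsection{Online Algorithms with Advice}
\label{ssec:advice}

An oracle that knows the input writes bits on a tape, and the algorithm reads them when it likes. We count the bits read in the worst case over inputs with $n$ points of each color. Logarithms are binary.

As usual, reading at most $k$ bits is the same as running a family of at most $2^k$ deterministic online algorithms, at least one of which solves each input. In one direction, fix the first $k$ bits of the tape in all possible ways. (A run that asks for more bits, or makes no legal decision, is regarded as having stopped matching.) In the other direction, the oracle writes the number of a successful algorithm with exactly $k$ bits. No delimiter is needed, because the blue points reveal $n$.

\subsection{Catalan Numbers}

The Catalan numbers are the positive integers defined by
\begin{equation}
\label{eq:catalan}
C_0=1,\qquad C_m=\sum_{j=0}^{m-1}C_jC_{m-1-j}\quad(m\ge1).
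\end{equation}

\section{Advice Complexity of Convex BNM}
\label{sec:bnm}

We first define the weight, then give the algorithm, and then prove the lower bound.

In convex position, two segments cross exactly when their endpoints alternate around the hull. For the analysis we may therefore draw the points on a circle in the same cyclic order. The edges of a state $M$ cut the disk into convex regions, and two unmatched points see each other exactly when they lie in the same region. So the unmatched blue points fall into \emph{groups}, two of them being in the same group if they see each other. The \emph{weight} of $M$ is
\[
w(M)=\prod_{\text{groups }G}C_{|G|}.
\]
It can be computed from $B$ and $M$ alone. The empty matching has weight $C_n$, and a perfect matching has weight $1$.

\begin{lemma}
\label{lem:weight}
Let $M$ be a state and $r$ the next red point. If $A(M,r)\neq\emptyset$, then
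\[
w(M)=\sum_{b\in A(M,r)}w(M+rb).
\]
\end{lemma}

\begin{proof}
The set $A(M,r)$ is the group in the region of $r$. List it as $g_0,\ldots,g_{m-1}$, clockwise from $r$. The edge $rg_j$ cuts this region in two, with $j$ unmatched blue points on one side and $m-1-j$ on the other, and it changes no other region (see Figure~\ref{fig:weight}). Thus it replaces the factor $C_m$ of $w(M)$ by $C_jC_{m-1-j}$. This includes the case of an empty side, as $C_0=1$. Now sum over $j$ and use~\eqref{eq:catalan}.
\end{proof}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=1.1]
\foreach \x/\a in {3/165,6/135,9/105}{
  \draw[shift={(\x,0)},thick,dashed] (235:1)--(\a:1);
}
\foreach \x in {0,3,6,9}{
  \begin{scope}[shift={(\x,0)}]
    \draw[gray] (0,0) circle (1);
    \draw[thick] (290:1)--(75:1);
    \foreach \a in {15,45,75,105,135,165}{\fill[blue] (\a:1) circle (2pt);}
    \foreach \a in {235,290}{\fill[red] (\a:1) circle (2pt);}
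    \node at (235:1.25) {$r$};
  \end{scope}
}
\node at (0,-1.55) {$C_3\cdot C_2=10$};
\node at (3,-1.55) {$C_0C_2\cdot C_2=4$};
\node at (6,-1.55) {$C_1C_1\cdot C_2=2$};
\node at (9,-1.55) {$C_2C_0\cdot C_2=4$};
\end{tikzpicture}
\caption{A state of weight $10$, followed by the three ways to match $r$ and their weights.}
\label{fig:weight}
\end{figure}

The lemma tells a family of algorithms how to divide itself among the choices.

\begin{theorem}
\label{thm:upper}
BNM with $n$ red and $n$ blue points in convex position can be solved with $\lceil\log C_n\rceil$ bits of advice.
\end{theorem}

\begin{proof}
We run $C_n$ numbered deterministic algorithms and maintain the following invariant:
\begin{center}
\emph{every state $M$ at the current time has been built by exactly $w(M)$ algorithms.}
\end{center}
This holds at time $0$. When a red point $r$ arrives, consider the $w(M)$ algorithms that have built a state $M$. If $A(M,r)$ is empty, they stop. Otherwise they divide themselves so that, for each $b\in A(M,r)$, exactly $w(M+rb)$ of them match $r$ to $b$, with lower-numbered algorithms taking blue points of lower index. Lemma~\ref{lem:weight} says that this is possible, and it preserves the invariant. The rule uses only points that have already arrived, so each algorithm can follow it online by simulating the others.

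The input has a perfect non-crossing matching. It is a state of weight $1$ at time $n$, so one of the algorithms builds it. The advice is the number of that algorithm.
\end{proof}

The same lemma tells an adversary that a shortage of algorithms can be made to last until the end.

\begin{theorem}
\label{thm:lower}
Solving BNM with $n$ red and $n$ blue points requires at least $\lceil\log C_n\rceil$ bits of advice, even if all points lie on a known circle.
\end{theorem}

\begin{proof}
Fix $n$ blue points on the open upper half of the circle. All red points will lie on the open lower half. A matching is then non-crossing exactly when it preserves the left-to-right order. In particular, each input has just one perfect non-crossing matching.

Take any family of fewer than $C_n$ deterministic algorithms. For a state $M$ at time $i$, let $N(M)$ be the number of them that have built $M$ at that time. We choose the red points one by one and maintain the following invariant:
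\begin{center}
\emph{some state $M$ at the current time has $N(M)<w(M)$.}
\end{center}
This holds at time $0$. Suppose it holds for $M$ at a time $i<n$, and pick an unmatched blue point $g$. If $g$ has $t$ matched blue points to its left, place the next red point $r$ with exactly $t$ red points to its left. Then $M+rg$ preserves the order, so $A(M,r)\neq\emptyset$. An algorithm that builds $M+rb$ must first have built $M$, and it chooses only one $b$. Hence, by Lemma~\ref{lem:weight},
\[
\sum_{b\in A(M,r)}N(M+rb)\;\le\;N(M)\;<\;w(M)\;=\sum_{b\in A(M,r)}w(M+rb).
\]
So $N(M+rb)<w(M+rb)$ for some $b$, and the invariant is preserved.

At time $n$ the only state is the unique perfect non-crossing matching $M$, and $N(M)<w(M)=1$. No algorithm of the family solves this input. By Subsection~\ref{ssec:advice}, $k$ bits of advice can therefore suffice only if $2^k\ge C_n$.
\end{proof}

Since points on a circle are in convex position, the two theorems show that the advice complexity is exactly $\lceil\log C_n\rceil$ in both settings.

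We remark that the simulation in Theorem~\ref{thm:upper} can be avoided. An algorithm needs to remember only $M$ and its own rank $a$ among the algorithms holding $M$; initially, $a$ is the advice. When $r$ arrives, it scans the points $b\in A(M,r)$ in order of index. If $a\le w(M+rb)$, it matches $r$ to $b$. Otherwise it subtracts $w(M+rb)$ from $a$ and moves on to the next $b$. This takes polynomial time, and is an online form of Cover's enumerative decoding~\cite{cover}.

\section{Conclusion}
\label{sec:conclusion}

Both halves of the theorem of Lavasani and Pankratov follow from the conservation of one weight. Convex position is needed for Lemma~\ref{lem:weight}: there an edge separates the points on its two sides, whereas in general position a later edge can pass around its end. Our argument thus leaves untouched the following question from~\cite{lp}.

\begin{openproblem}
Do $O(n)$ bits of advice suffice to solve BNM for points in general position?
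\end{openproblem}

\end{document}
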